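\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumpt}[thm]{Assumptions}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cV{{\mathcal V}}
\newcommand\cY{{\mathcal Y}}
\newcommand\fg{{\mathfrak g}}

\begin{document}
\title{Sections of low weight on varieties with a $\CC^*$ action}
\author{Claude}
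\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CC^*$ act on a complex projective manifold. Sections of
sufficiently low weight extend from the open Bia{\l}ynicki-Birula cell
to the whole manifold. From this elementary fact we derive short
proofs of the two main theorems of Romano and Wi\'sniewski. Their
classification of equalized actions of bandwidth three with isolated
source and sink is obtained by factoring a cubic form. The homogeneity
of contact Fano manifolds of dimension $\leq 13$ with reductive
automorphism group of rank $\geq 2$ is obtained at a single fixed
point, without using that classification or any family of rational
curves.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{A view on the open cell of a $\CC^*$ action}
A low-pass filter transmits every signal whose frequency lies below a
cutoff. The boundary of the open cell of a $\CC^*$ action behaves in
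the same way, with sections as signals and weights as frequencies.

Let $\CC^*$ act on a projective manifold $X$ and on a vector bundle
$\cE$ over it. Let $U$ be the open set of points which flow to the
sink. A section of weight $k$ over $U$ has no poles on $X$ provided
that
\begin{equation}\tag{LP}\label{LP}
k\ \leq\ \text{all weights of $\cE$ at the fixed points outside the sink,}
\end{equation}
see Proposition \ref{lowpass}. If $L$ is ample, its weight at the sink
is strictly smaller than at the other fixed points, so \eqref{LP}
holds for the \emph{two} lowest weights of sections of $L$. When the
sink is a point, $U$ is a vector space, and every linear form of
weight one on $U$ becomes a global section of $L$. Both proofs in this
paper rest on these sections.

\subsection{Motivation and contents of the paper}
The algebraic form of the LeBrun--Salamon conjecture says that a
contact Fano manifold is an adjoint variety, that is, the closed orbit
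in $\PP(\fg)$ for a simple Lie algebra $\fg$. Building on \cite{BWW},
Romano and Wi\'sniewski proved the following case of it
\cite[Theorem 5.3]{RW}.

\begin{mainthm}
A contact Fano manifold of dimension $\leq 13$ is an adjoint variety
if its Picard group is generated by the contact line bundle and its
group of contact automorphisms is reductive of rank $\geq 2$.
\end{mainthm}

Their proof first shows that the extremal fixed components of a
maximal torus are points. Most of the work comes afterwards. The group
is shown to be simple, the root polytopes are examined one by one, the
remaining fixed components are determined, and the result is compared
with a model by equivariant Riemann--Roch. This depends on their main
technical result \cite[Theorem 3.6]{RW}, proved by adjunction and Mori
theory. It says that a polarized $n$-fold $(X,L)$ with an equalized
action of bandwidth three and isolated source and sink is
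\begin{enumerate}[leftmargin=*]
\item one of two scrolls over $\PP^1$, or
\item the product of $\PP^1$ and a quadric, or
\item a Fano manifold of Picard number one with $-K_X=\frac23nL$.
\end{enumerate}
Occhetta, Romano, Sol\'a Conde and Wi\'sniewski listed the varieties
of type (3) in \cite{ORSW1}, and carried the same strategy to contact
manifolds of higher dimension in \cite{ORSW2}.

In 2026 the conjecture was proved with no assumption on the dimension
or on the group \cite{OpenAI, HLW}; a simplified account is given by
Fu \cite{Fu}. The proofs in \cite{HLW, Fu} start from the theory of
contact lines and their varieties of tangents, due to Kebekus,
Buczy\'nski and others. They smooth a pair of lines to a transverse
conic, extend a tensor over a compactified family of conics, and
descend it to $X$. We do not recover this general result. Our point is
that the Theorem above needs neither this theory nor the
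classification arguments of \cite{BWW, RW}.

Sections \ref{sec-prelim} and \ref{sec-ext} establish the criterion
\eqref{LP}. Sections \ref{sec-bw3} and \ref{sec-contact} are
independent of each other, and each proves one of the two theorems of
\cite{RW} in full. In Section \ref{sec-bw3} the three types above
correspond to a cubic form having a multiple factor, being reduced and
reducible, or being irreducible. In Section \ref{sec-contact} all that
follows the isolation of an extremal fixed point is replaced by the
short Proposition \ref{coroot}: the linear forms of weight one give
vector fields which show that the orbit of this point is open, and the
orbit is closed because the point is a sink. Apart from textbook
material, we quote the Bia{\l}ynicki-Birula decomposition, the
description of contact vector fields, and two general properties of
Fano manifolds: rational connectedness and the non-negativity of
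$c_2$.

Several ingredients come from earlier work. Extension of sections of
the lowest weight appears in \cite[Lemma 3.6]{BWW}. The principle that
the smaller cells do not affect low weights is familiar from
holomorphic Morse theory \cite{Wu} and from quantization theorems
\cite{Teleman}; we give a direct proof of the case we need. The use of
root spaces to isolate an extremal component is taken from
\cite[Lemmas 3.4 and 4.7]{BWW}. Lemma \ref{fano} is due to
\cite{RW, HS}, and we reprove it, again by Riemann--Roch. In Section
\ref{sec-bw3}, the rank in Lemma \ref{cubic}(1) and the computation of
the index $\frac23n$ come from \cite{RW}. The quadrics used there
define the Cremona transformation of \cite{ORSW1}, and our
parametrization has the shape of the twisted cubics over Jordan
algebras of \cite{PR}. Systems of forms closed under differentiation
are the symbol systems of Fu and Hwang \cite{FH}; see also \cite{Liu}.

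\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item $X$ is a connected complex projective manifold and $L$ is an
ample line bundle on it. Tensor powers of line bundles are written
additively.
\item $\cY$ is the set of connected components of the fixed locus of a
nontrivial $\CC^*$ action on $X$.
\item $\PP(V)$ is the space of lines in a vector space $V$. For a
vector bundle $\cV$ on $\PP^1$, the scroll $\PP(\cV)$ is the space of
its rank one quotients.
\item $\cQ^m$ is the smooth quadric of dimension $m$; thus $\cQ^0$
consists of two points.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Varieties with a $\CC^*$ action}
Each $Y\in\cY$ is smooth. Its normal bundle is the sum of subbundles
$\cN^+(Y)$ and $\cN^-(Y)$ with positive and negative weights, whose
ranks we denote by $\rk^\pm(Y)$. The action is \emph{equalized} if all
these weights are $\pm1$. The cells of $Y$ are
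$$X^+(Y)=\{x:\lim_{t\to0}t\cdot x\in Y\},\qquad
X^-(Y)=\{x:\lim_{t\to\infty}t\cdot x\in Y\}.$$

\begin{thm}[Bia{\l}ynicki-Birula \cite{BB}]\label{BB}
For either sign, the cells $X^\pm(Y)$ form a partition of $X$ into
smooth locally closed subvarieties. The limit map $X^\pm(Y)\to Y$ is a
morphism which, Zariski locally on $Y$, is equivariantly isomorphic to
$\cN^\pm(Y)\to Y$.
\end{thm}

Thus $X^-(Y)$ has codimension $\rk^+(Y)$. The unique component with
$\rk^+=0$ is the \emph{sink}, and the unique one with $\rk^-=0$ is the
\emph{source}. The other components are called \emph{inner}; they have
codimension at least two. Inverting the action exchanges the two
signs, so every statement below has a mirror version.

\subsection{Linearization}
For a linearized line bundle $\cL$ we write $\mu_\cL(Y)$, or
$\mu_\cL(y)$, for the weight of the action on the fiber over a point
$y\in Y$. We fix a linearization of $L$ and put $\mu=\mu_L$. The
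\emph{bandwidth} of the action is $\max\mu-\min\mu$.

A section $s$ of a linearized vector bundle \emph{has weight $k$} if
$t\cdot s(x)=t^ks(t\cdot x)$. With this convention, an eigensection of
$\cL$ which is nonzero at a fixed point $y$ has weight $\mu_\cL(y)$,
and the fiber coordinates of $X^-(Y)\to Y$ have positive weights.

Let $x$ be a point which is not fixed, and let $f\colon\PP^1\to X$
extend $t\mapsto t\cdot x$. For $0\neq v\in L_x$, the rational section
$t\mapsto t\cdot v$ of $f^*L$ has order $\mu(f(0))$ at $0$, order
$-\mu(f(\infty))$ at $\infty$, and no other zeros or poles. Hence
\begin{equation}\label{degree}
\mu(f(0))-\mu(f(\infty))=\deg f^*L>0.
\end{equation}
Every component other than the sink contains some $f(0)$. So $\mu$
attains its minimum only at the sink, and likewise its maximum only at
the source.

\section{Extension of sections for varieties with a $\CC^*$ action}
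\label{sec-ext}

\subsection{Sections on a single cell}

\begin{lemma}\label{cell}
Let $\cE$ be a linearized vector bundle and let $m$ be its smallest
weight on $Y\in\cY$. Over $X^-(Y)$, every section of weight $<m$ is
zero, and the sections of weight $m$ restrict bijectively to the
sections of weight $m$ of $\cE_{|Y}$.
\end{lemma}

\begin{proof}
The statement is local on $Y$. Over a small affine open set
$Y^\circ\subset Y$ the cell is $Y^\circ\times\CC^\nu$, with
coordinates $z_j$ of positive weights on $\CC^\nu$. Lift a frame of
eigensections of $\cE_{|Y^\circ}$ to eigensections $e_i$, of weights
$a_i\geq m$. They form a frame, because the locus where they are
dependent is closed, invariant and disjoint from $Y^\circ$. A section
of weight $k$ is a sum $\sum f_ie_i$, where $f_i\in\cO(Y^\circ)[z]$
has weight $k-a_i$. Such an $f_i$ is zero if $k<a_i$, and it is an
arbitrary element of $\cO(Y^\circ)$ if $k=a_i$.
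\end{proof}

\begin{lemma}\label{closure}
If $z\notin Y$ is a fixed point in the closure of $X^-(Y)$, then
$\mu(z)>\mu(Y)$.
\end{lemma}

\begin{proof}
For $m\gg0$ some eigensection of $mL$ vanishes on $Y$ but not at $z$.
Its weight is $m\mu(z)$. If $\mu(z)\leq\mu(Y)$, it vanishes on
$X^-(Y)$ by Lemma \ref{cell}, hence at $z$, which is absurd.
\end{proof}

\subsection{The low-pass criterion}
Let $Y_-$ be the sink and $U=X^-(Y_-)$. The prime divisors contained
in $X\setminus U$ are
$$D_Y=\overline{X^-(Y)},\qquad\text{where }\rk^+(Y)=1.$$
We linearize $\cO(D_Y)$ so that its canonical section has weight zero.
Then $\cO(D_Y)$ has weight zero at the fixed points outside $D_Y$. Its
restriction to $Y$ is $\cN^+(Y)$, which has positive weight.

\begin{prop}\label{lowpass}
Let $\cE$ be a linearized vector bundle and let $k$ satisfy
\eqref{LP}. Then every $s\in\HH^0(U,\cE)$ of weight $k$ extends to
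$X$.
\end{prop}

\begin{proof}
Let $D=\sum m_YD_Y$ be the smallest effective divisor such that $s$ is
a regular section of $\cE(D)$. Suppose $D\neq0$, and among the
components with $m_Y>0$ choose one with $\mu(Y)$ minimal. By Lemma
\ref{closure}, the only component of $D$ which meets $Y$ is $D_Y$. So
all weights of $\cE(D)$ on $Y$ are $>k$. By Lemma \ref{cell}, the
section $s$ of $\cE(D)$ vanishes on $D_Y$. This contradicts the
minimality of $D$.
\end{proof}

When the sink is a point $y$, we identify $U$ with $T_yX$ by an
equivariant isomorphism whose differential at $y$ is the identity.

\begin{cor}\label{sections}
In the situation above:
\begin{enumerate}[leftmargin=*]
\item The restriction $\HH^0(X,L)\to\HH^0(Y_-,L)$ is surjective.
\item If $Y_-=\{y\}$, then $L$ has a global section $\sigma$ of weight
$\mu(y)$ with no zeros on $U$. For every linear form $x$ of weight one
on $U$, the section $x\sigma$ extends to $X$.
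\item If $Y_-=\{y\}$ and the action is equalized, then the constant
vector fields on $U$ extend to $X$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{cell}, a section of $L$ over $Y_-$ extends to a section
of weight $\mu(Y_-)$ over $U$. In (2) we extend a generator of $L_y$;
the zero set is closed in $U$, invariant and misses $y$, so it is
empty. Now (1) and (2) follow because \eqref{LP} holds for $\cE=L$ and
$k\leq\mu(Y_-)+1$. In (3) the constant fields have weight $-1$, and
all weights of $TX$ are $\geq-1$.
\end{proof}

\section{Classification of bandwidth 3 varieties}\label{sec-bw3}

\begin{assumpt}\label{ass}
The manifold $X$ has dimension $n\geq2$, the $\CC^*$ action on $(X,L)$
is equalized of bandwidth three, and its source and sink are points.
\end{assumpt}

\begin{thm}[{\cite[Theorem 3.6]{RW}}]\label{bw3}
Under Assumptions \ref{ass} there are three possibilities.
\begin{enumerate}[leftmargin=*]
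\item $(X,L)=(\PP(\cV),\cO(1))$, where $\cV$ is the bundle
$\cO(1)^{n-1}\oplus\cO(3)$ or $\cO(1)^{n-2}\oplus\cO(2)^2$ on $\PP^1$.
The inner fixed locus consists of two copies of $\PP^{n-2}$.
\item $(X,L)=(\PP^1\times\cQ^{n-1},\cO(1,1))$. The inner fixed locus
consists of two points and two copies of $\cQ^{n-3}$.
\item $X$ is Fano with $\Pic X=\ZZ L$ and $-K_X=\frac23nL$, where
$3\mid n$ and $n\geq6$. There are two inner components, both of
dimension $\frac23n-2$.
\end{enumerate}
\end{thm}

\subsection{The cubic form}
We normalize $\mu$ to be $0$ at the sink $y_0$ and $3$ at the source
$y_3$. The inner components then form two sets $\cY_1$ and $\cY_2$,
according to the value of $\mu$. By \emph{symmetry} we mean inverting
the action and replacing $\mu$ with $3-\mu$.

The open cell $V=X^-(y_0)$ is a vector space on which $t$ acts by the
scalar $t^{-1}$. Let $\sigma$ be as in Corollary \ref{sections}(2).
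Division by $\sigma$ identifies $\HH^0(X,L)$ with a space of
polynomials $R=\bigoplus R_k$ on $V$, where $R_k$ corresponds to the
sections of weight $k$ and consists of forms of degree $k$. Corollary
\ref{sections}(2) and symmetry give
$$R_0=\CC,\qquad R_1=V^*,\qquad\dim R_2=n,\qquad R_3=\CC N,\qquad
R_k=0\ \text{ for }k>3,$$
where $N$ is a nonzero cubic form. The section $N\sigma$ plays the
role of $\sigma$ for the inverse action.

\begin{lemma}\label{cubic}
Under Assumptions \ref{ass}:
\begin{enumerate}[leftmargin=*]
\item Every $Y\in\cY_1$ has $\rk^+(Y)=1$. The union of the sets
$X^+(Y)\setminus Y$, for $Y\in\cY_1$, is the punctured cone over a
smooth closed subset $S\subset\PP(V)$ isomorphic to
$\bigsqcup_{Y\in\cY_1}Y$.
\item The quadrics in $R_2$ vanish on $S$, and the partial derivatives
of $N$ belong to $R_2$.
\item Let $X'\subset\PP^{2n+1}$ be the closure of the image of $V$
under the map given by $R$. If $X'$ is smooth, then
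$(X,L)\cong(X',\cO(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{degree}, an orbit which starts in $Y$ ends at $y_0$.
Hence $X^+(Y)\setminus Y$ lies in $V\setminus\{0\}$. On a punctured
fiber $\CC^\nu\setminus\{0\}$ of $X^+(Y)\to Y$, the coordinates of $V$
are regular functions, homogeneous of degree $-1$ and not all zero. By
Hartogs' theorem, $\nu=1$. The image of $X^+(Y)\setminus Y$ in
$\PP(V)$ is its quotient by $\CC^*$, which is $Y$. Distinct components
have disjoint images.

(2) Sections of weight two vanish on $X^+(Y)$ for $Y\in\cY_1$, by the
mirror version of Lemma \ref{cell}. By Corollary \ref{sections}(3),
the translations of $V$ extend to a connected group of automorphisms
of $X$. This group preserves each component of $X\setminus V$, hence
the divisor $\dv\sigma$, hence the space
$R=\HH^0(X,\cO(\dv\sigma))$. So $R$ is closed under differentiation.

(3) Let $y\in Y\in\cY_1$, and let $f\colon\PP^1\to X$ parametrize an
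orbit from $y$ to $y_0$. By \eqref{degree}, $\deg f^*L=1$. If
$x\in V^*$ is nonzero on this orbit, then $f^*(x\sigma)$ has its only
zero at $\infty$, so $y$ is not a base point of $|L|$. Neither is
$y_0$. By symmetry the base locus contains no fixed point; being
closed and invariant, it is empty. Since $L$ is ample, $|L|$ defines a
finite morphism $X\to X'$. It is birational because $R$ contains
$\CC\oplus V^*$. Hence it is an isomorphism if $X'$ is smooth.
\end{proof}

\subsection{A component of codimension 2, scroll over $\PP^1$}

\begin{lemma}\label{scroll}
If some inner component has dimension $n-2$, then case (1) of Theorem
\ref{bw3} holds.
\end{lemma}

\begin{proof}
By symmetry we may take this component in $\cY_1$. Then $S$ contains a
hypersurface, on which $n\geq2$ independent quadrics vanish. So the
hypersurface is a hyperplane $\{x_1=0\}$, and $R_2=x_1V^*$. All
partial derivatives of $N$ are divisible by $x_1$, hence $x_1^2$
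divides $N$. In suitable coordinates $N=x_1^3$ or $N=x_1^2x_2$.
Accordingly, $R$ is
\begin{gather*}
\langle1,x_1,x_1^2,x_1^3\rangle\oplus
\bigoplus_{i\geq2}x_i\langle1,x_1\rangle,\quad\text{or}\\
\langle1,x_1,x_1^2\rangle\oplus x_2\langle1,x_1,x_1^2\rangle\oplus
\bigoplus_{i\geq3}x_i\langle1,x_1\rangle.
\end{gather*}
These are the standard parametrizations of the two smooth scrolls in
the statement, so Lemma \ref{cubic}(3) applies. The fixed points lie
in the fibers over $x_1=0$ and $x_1=\infty$. The homogeneous
coordinates of these fibers have weights $(0,1,\dots,1)$ and
$(2,\dots,2,3)$, which gives the inner fixed locus.
\end{proof}

\subsection{No component of codimension 2, quadric bundle}
In this subsection all inner components have dimension $\leq n-3$. For
$Z\in\cY_2$ we have $\rk^-(Z)=1$ by symmetry, so
$E_Z=\overline{X^+(Z)}$ is a prime divisor.

\begin{lemma}\label{boundary}
We have $\dv\sigma=\sum_{Y\in\cY_1}D_Y$ and
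$\dv(N\sigma)=\sum_{Z\in\cY_2}E_Z$. The components of either divisor
form a basis of $\Pic X$. Moreover, $S$ spans $\PP(V)$.
\end{lemma}

\begin{proof}
The source and the members of $\cY_2$ have $\rk^+\geq2$. So the prime
divisors outside $V$ are the $D_Y$ with $Y\in\cY_1$, and they form a
basis of $\Pic X$ because $V\cong\CC^n$. Write
$\dv\sigma=\sum m_YD_Y$. As $\sigma$ has weight zero,
$L\cong\cO(\dv\sigma)$ equivariantly. By Lemma \ref{closure}, a
component $Y\in\cY_1$ meets no $D_{Y'}$ with $Y'\neq Y$. Comparing
weights on $Y$ gives $m_Y=1$. The claims on $N\sigma$ follow by
symmetry.

Let $x\in V^*$ vanish on $S$. For each $Y\in\cY_1$ the section
$x\sigma$ vanishes on $X^+(Y)\setminus Y$, hence on $Y$, hence on
$D_Y$ by Lemma \ref{cell}. So the function $x=x\sigma/\sigma$ has no
poles on $X$, and $x=0$.
\end{proof}

\begin{lemma}\label{quadric}
If $\cY_2$ has more than one element, then case (2) of Theorem
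\ref{bw3} holds.
\end{lemma}

\begin{proof}
Let $Z\neq Z'$ be in $\cY_2$. By the mirror version of Lemma
\ref{closure}, all fixed points of $E_Z\cap E_{Z'}$ have $\mu\leq1$.
Taking limits as $t\to0$, we get
\begin{equation}\label{intersection}
E_Z\cap E_{Z'}\ \subset\ \widehat S\cup\bigcup_{Y\in\cY_1}Y,
\end{equation}
where $\widehat S\subset V$ is the affine cone over $S$. If this
intersection is nonempty, it has dimension $n-2>\dim Y$, so it meets
$V$. The ample divisor $\sum E_Z$ is connected; therefore every $E_Z$
meets $V$. It follows that $N$ is squarefree and reducible. Write
$N=x_1q$ with $x_1$ linear. By \eqref{intersection}, the set
$\{x_1=q=0\}\subset\PP(V)$ is contained in $S$.

By Lemma \ref{boundary} there is $p\in S$ with $x_1(p)\neq0$. By Lemma
\ref{cubic}(2), $N$ is singular at $p$, and hence so is $q$. Complete
$x_1$ to coordinates in which $p=[1,0,\dots,0]$. Then
$q=q(x_2,\dots,x_n)$. The reduced quadric $\{x_1=q=0\}$ has pure
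dimension $n-3\geq\dim S$. It is therefore a union of components of
$S$, so it is smooth and $q$ is nondegenerate in $x_2,\dots,x_n$.

The partial derivatives of $N$ now span
$\langle q,x_1x_2,\dots,x_1x_n\rangle$. This space has dimension $n$,
so it equals $R_2$, and
$$R=\langle1,x_1\rangle\otimes\langle1,x_2,\dots,x_n,q\rangle.$$
Thus $X'$ is the Segre embedding of $\PP^1\times\cQ^{n-1}$, and Lemma
\ref{cubic}(3) applies. The fixed locus consists of two points on the
first factor, and of two points and $\cQ^{n-3}$ on the second. This
gives the inner fixed locus.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{bw3}}
By Lemmas \ref{scroll} and \ref{quadric} we may assume that all inner
components have dimension $\leq n-3$ and that $|\cY_2|\leq1$. Lemma
\ref{boundary} then gives $\Pic X=\ZZ L$, $\cY_1=\{Y\}$ and
$\cY_2=\{Z\}$. Write $-K_X=\iota L$. The natural linearization of
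$-K_X$ has weights $\rk^+-\rk^-$. At $y_0$, $Y$, $y_3$ these are
$$-n,\qquad\dim Y+2-n,\qquad n.$$
They differ by a constant from $0$, $\iota$, $3\iota$. Hence
$3\iota=2n$ and $\dim Y=\iota-2$. By symmetry $\dim Z=\iota-2$.
Finally, $S\cong Y$ spans $\PP(V)$, so $Y$ is not a point and
$n\neq3$. This is case (3). \qed

\section{Contact manifolds}\label{sec-contact}

\subsection{Contact manifolds of dimension at most 13}
In this section $X$ is a contact Fano manifold of dimension $2n+1$.
Thus there is an exact sequence
$$0\longrightarrow F\longrightarrow TX
\overset{\theta}{\longrightarrow}L\longrightarrow0$$
in which $L$ is ample and $d\theta\colon\bigwedge^2F\to L$ is
everywhere nondegenerate. Let $G$ be the identity component of the
group of automorphisms preserving $F$. It acts on $L$, and its Lie
algebra $\fg$ consists of the vector fields preserving $F$. The map
$\xi\mapsto\theta(\xi)$ is an isomorphism of $G$-modules
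\begin{equation}\label{hamiltonian}
\fg\cong\HH^0(X,L),
\end{equation}
see \cite[Proposition 1.1]{Beauville}. The Theorem of the Introduction
is the case $n\leq6$, $r\geq2$ of the following.

\begin{thm}\label{contact}
Assume that $\Pic X=\ZZ L$ and that $G$ is reductive of rank
$r\geq\max(1,n-4)$. Then $\fg$ is simple and $X$ is the closed orbit
in $\PP(\fg)$. If $\dim X=11$ then $\fg=\mathfrak{so}_9$, and if
$\dim X=13$ then $\fg=\mathfrak{so}_{10}$.
\end{thm}

\begin{proof}
We use Lemma \ref{fano} and Proposition \ref{coroot}, which are proved
below. Let $H\subset G$ be a maximal torus with character lattice $M$.
Fix a positive definite scalar product on $M_\QQ$ which is invariant
under the Weyl group. For $z\in X^H$ let $\mu_H(z)\in M$ be the weight
of $L_z$.

By Borel's fixed point theorem, every nonempty closed $H$-invariant
subset of $X$ meets $X^H$. Consequently, $H$ acts trivially on any
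closed invariant submanifold on which $\mu_H$ is constant. Indeed,
each one-parameter subgroup of $H$ then has the same weight on $L$ at
all its fixed components there, and by \eqref{degree} it has no
nontrivial orbit.

\smallskip
\emph{Step 1: choice of the action.}
Choose $y\in X^H$ with $\mu_H(y)$ of maximal length, and write
$\mu_H(y)=-\alpha$. By the preceding remark $\alpha\neq0$. Let
$\gamma$ be a one-parameter subgroup of $H$ which, as a linear form on
$M$, is a positive multiple of $(\alpha,\cdot)$. For $z\in X^H$ we
have
$$(\alpha,\mu_H(z))\geq-(\alpha,\alpha),$$
with equality only if $\mu_H(z)=-\alpha$. Every fixed component of
$\gamma$ is $H$-invariant and so meets $X^H$. Hence the sink $Y$ of
$\gamma$ contains $y$, and $\mu_H=-\alpha$ on $Y^H$. It follows that
$H$ acts trivially on $Y$.

By Corollary \ref{sections}(1) and \eqref{hamiltonian}, the space
$\HH^0(Y,L)$ is a quotient of the weight space $\fg_{-\alpha}$. Since
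$G$ is reductive and $\alpha\neq0$,
\begin{equation}\label{rootspace}
h^0(Y,L)\leq\dim\fg_{-\alpha}\leq1.
\end{equation}

\smallskip
\emph{Step 2: the sink is a point.}
Because of the pairing $d\theta$, the weights of $H$ on $T_yX$ are
$-\alpha$ and $n$ pairs, each with sum $-\alpha$. Exactly $\dim Y$ of
these pairs are $\{0,-\alpha\}$. The weights span $M_\QQ$, since $H$
acts faithfully on $X$ and hence on $T_yX$. So $r\leq1+n-\dim Y$,
which gives $\dim Y\leq5$.

Suppose that $\dim Y>0$. A line bundle on $Y$ can be pulled back to
the open cell $X^-(Y)$ and then extended to $X$. Hence
$\Pic Y=\ZZ L_{|Y}$. Fano manifolds are rationally connected
\cite{Campana, KMM}, and the open cell dominates $Y$. So $Y$ is
rationally connected and $K_Y$ is not nef. Thus $-K_Y$ is a positive
multiple of $L_{|Y}$, and Lemma \ref{fano} contradicts
\eqref{rootspace}.

\smallskip
\emph{Step 3: homogeneity.}
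Now $Y=\{y\}$ and $h^0(Y,L)=1$, so $\alpha$ is a root by
\eqref{rootspace}. We may therefore take for $\gamma$ the coroot
$2(\alpha,\cdot)/(\alpha,\alpha)$. Its sink is $y$ and its weight on
$L_y$ is $-2$. By Proposition \ref{coroot}, $\fg$ is simple and $X$ is
its adjoint variety.

The condition $\Pic X=\ZZ L$ excludes types $A$ and $C$. The adjoint
variety has dimension $2m-7$ for $\mathfrak{so}_m$, dimension $5$ for
$G_2$, and dimension at least $15$ for the other exceptional types.
This gives the last assertion.
\end{proof}

\subsection{Dimension of fundamental systems}
We use the following form of Miyaoka's inequality
\cite[Corollary 1.5]{Ou}: if $Y$ is a projective manifold of dimension
$d\geq2$ with $-K_Y$ nef, and $L$ is ample, then
$c_2(Y)\cdot L^{d-2}\geq0$.

\begin{lemma}\label{fano}
Let $Y$ be a projective manifold of dimension $1\leq d\leq5$ with
$-K_Y=\iota L$, where $L$ is ample and $\iota$ is a positive integer.
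Then $h^0(Y,L)\geq2$.
\end{lemma}

\begin{proof}
Put $P(t)=\chi(Y,tL)$. By Kodaira vanishing, $P(0)=1$,
$P(1)=h^0(Y,L)$, and $P(-j)=0$ for $0<j<\iota$. By Serre duality, $P$
is an even or odd polynomial in $u=t+\iota/2$. Its leading coefficient
is $a=L^d/d!>0$. We have to show that $P(1)>P(0)$.

If $\iota\geq d-2$, then $P$ is the product of
$(t+1)\cdots(t+\iota-1)$ and one of
$$a,\qquad au,\qquad au^2+b,\qquad u(au^2+b),$$
for some $b\in\QQ$. Since $P(0)=1$, all factors are positive at $t=0$.
The nonconstant ones increase for $t\geq0$, and the claim follows.

Otherwise $d\in\{4,5\}$ and $\iota\leq2$. Riemann--Roch gives
$P=u^{d-4}(au^4+bu^2+c)$, where
$$b=\frac{(2c_2-c_1^2)\cdot L^{d-2}}{24\,(d-2)!}\ \geq\
-\frac{d(d-1)}{24}\,\iota^2a\ \geq\ -\frac56\,\iota^2a.$$
As $u$ passes from $u_0=\iota/2$ to $u_1=u_0+1$, the factor
$au^4+bu^2+c$ changes by
$$(u_1^2-u_0^2)\bigl(a(u_0^2+u_1^2)+b\bigr)\ \geq\
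(u_1^2-u_0^2)\,a\Bigl(1+\iota-\frac{\iota^2}{3}\Bigr)\ >\ 0.$$
This factor is positive at $u_0$, so again $P(1)>P(0)$.
\end{proof}

\subsection{Coroot action on contact manifolds}

\begin{prop}\label{coroot}
Let $X$ be a contact Fano manifold with $G$ reductive. Suppose that
the sink of some one-parameter subgroup of $G$ is a point $y$, with
$\mu(y)=-2$. Then $\fg$ is simple and $X$ is the closed orbit in
$\PP(\fg)$.
\end{prop}

\begin{proof}
The weights on $F_y$ are negative integers which come in pairs with
sum $-2$. So they all equal $-1$, and every linear form on $F_y$ is
the restriction of a linear form $x$ of weight one on the open cell
$U\cong T_yX$. By Corollary \ref{sections}(2) and \eqref{hamiltonian},
there are $\xi_1,\xi_x\in\fg$ with
$$\theta(\xi_1)=\sigma,\qquad\theta(\xi_x)=x\sigma.$$
In particular $\xi_1(y)\notin F_y$ and $\xi_x(y)\in F_y$. Trivialize
$L_{|U}$ by $\sigma$, so that $\theta$ becomes a $1$-form. Its Lie
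derivative along $\xi_x$ is $dx+d\theta(\xi_x,\cdot)$, and this
vanishes on $F$ because $\xi_x$ preserves $F$. Since $d\theta$ is
nondegenerate on $F_y$, the vectors $\xi_x(y)$ fill $F_y$. Thus the
evaluation $\fg\to T_yX$ is surjective, and the orbit $G\cdot y$ is
open.

The evaluation is $\CC^*$ equivariant and $T_yX$ has only negative
weights. Its kernel therefore contains the sum of the non-negative
weight spaces of $\fg$, which is a parabolic subalgebra. So the
stabilizer of $y$ is parabolic and the orbit is closed. Hence
$X=G\cdot y$.

By the Borel--Weil theorem, the $G$-module $\HH^0(X,L)\cong\fg$ is
irreducible, and $|L|$ embeds $X$ as the closed orbit in
$\PP(\fg^*)$. So $\fg$ is simple, and the Killing form identifies
$\fg^*$ with $\fg$.
\end{proof}

\begin{rem}
The bound $r\geq n-4$ is used only in Step 2. Since $-\alpha$ is a
vertex of the convex hull of the values of $\mu_H$, Steps 1 and 3 also
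prove the following, in any dimension: if $G$ is reductive of positive
rank and the components of $X^H$ over the vertices are points, then
$X$ is an adjoint variety. For rank $\geq2$ and $\Pic X=\ZZ L$ this is
\cite[Theorem 5.1]{ORSW2}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Beauville}
A.~Beauville.
\newblock Fano contact manifolds and nilpotent orbits.
\newblock {\em Comment. Math. Helv.}, 73:566--583, 1998.

\bibitem{BB}
A.~Bia{\l}ynicki-Birula.
\newblock Some theorems on actions of algebraic groups.
\newblock {\em Ann. of Math.}, 98:480--497, 1973.

\bibitem{BWW}
J.~Buczy\'nski and J.~A. Wi\'sniewski, with an appendix by A.~Weber.
\newblock Algebraic torus actions on contact manifolds.
\newblock {\em J. Differential Geom.}, 121, 2022. arXiv:1802.05002.

\bibitem{Campana}
F.~Campana.
\newblock Connexit\'e rationnelle des vari\'et\'es de Fano.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 25:539--545, 1992.

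\bibitem{Fu}
B.~Fu.
\newblock The classification of Fano contact manifolds revisited.
\newblock arXiv:2611.01423, 2026.

\bibitem{FH}
B.~Fu and J.-M. Hwang.
\newblock Euler-symmetric projective varieties.
\newblock arXiv:1707.06764, 2017.

\bibitem{HS}
A.~H\"oring and R.~\'Smiech.
\newblock Anticanonical system of Fano fivefolds.
\newblock {\em Math. Nachr.}, 293:115--119, 2020.

\bibitem{HLW}
Z.~Hu, K.~Liu, and X.~Wan.
\newblock Transverse rational curves and the homogeneity of contact
Fano manifolds.
\newblock arXiv:2610.38736, 2026.

\bibitem{KMM}
J.~Koll\'ar, Y.~Miyaoka, and S.~Mori.
\newblock Rational connectedness and boundedness of Fano manifolds.
\newblock {\em J. Differential Geom.}, 36:765--779, 1992.

\bibitem{Liu}
Y.~Liu.
\newblock A characterization of irreducible Hermitian symmetric spaces
of tube type by $\CC^*$-actions.
\newblock arXiv:2302.04472, 2023.

\bibitem{ORSW1}
G.~Occhetta, E.~A. Romano, L.~E. Sol\'a Conde, and J.~A. Wi\'sniewski.
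\newblock Small bandwidth $\CC^*$-actions and birational geometry.
\newblock arXiv:1911.12129, 2019.

\bibitem{ORSW2}
G.~Occhetta, E.~A. Romano, L.~E. Sol\'a Conde, and J.~A. Wi\'sniewski.
\newblock High rank torus actions on contact manifolds.
\newblock {\em Selecta Math.}, 27, 2021. arXiv:2004.05971.

\bibitem{OpenAI}
OpenAI.
\newblock Contact Fano manifolds and the LeBrun--Salamon conjecture.
\newblock Preprint, github.com/openai/math, September 2026.

\bibitem{Ou}
W.~Ou.
\newblock On generic nefness of tangent sheaves.
\newblock {\em Math. Z.}, 304, 2023. arXiv:1703.03175.

\bibitem{PR}
L.~Pirio and F.~Russo.
\newblock Extremal varieties 3-rationally connected by cubics,
quadro-quadric Cremona transformations and rank 3 Jordan algebras.
\newblock arXiv:1109.3573, 2011.

\bibitem{RW}
E.~A. Romano and J.~A. Wi\'sniewski.
\newblock Adjunction for varieties with a $\CC^*$ action.
\newblock arXiv:1904.01896, 2019.

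\bibitem{Teleman}
C.~Teleman.
\newblock The quantization conjecture revisited.
\newblock {\em Ann. of Math.}, 152:1--43, 2000.

\bibitem{Wu}
S.~Wu.
\newblock On the instanton complex of holomorphic Morse theory.
\newblock arXiv:math/9806118, 1998.

\end{thebibliography}
\end{document}
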